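\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{prob}{Open Problems}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Restricted size Ramsey numbers]{The restricted size Ramsey numbers\\ of long cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least number of edges in a Ramsey graph of minimum order for the pair $(C_n,C_{2d})$, where $A\sqrt{n\ln n}\le d\le n/2$. It equals $\lceil (d+3)(n+d-1)/2\rceil$ if $n$ is even or $n\ge 3d+2$, and $\lceil (2d+1)(4d-1)/2\rceil$ if $n\le 3d$ is odd; for odd $n=3d+1$ it is $(8-4\sqrt2+o(1))d^2$. We also give an exact formula for two paths. For shorter even cycles we determine the number up to $O(n\ln^2 n)$ and show that the first formula fails for $d\le c\sqrt n$.
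\end{abstract}

\maketitle

\section{Introduction}

Let $G\to(H_1,H_2)$ mean that, however the edges of $G$ are colored blue and red, there is a blue copy of $H_1$ or a red copy of $H_2$. The least order of such a graph $G$ is the \textbf{Ramsey number} $r(H_1,H_2)$, and its least size is the \textbf{size Ramsey number}. If we minimize first the order and then the size, we get the \textbf{restricted size Ramsey number} $r^*(H_1,H_2)$ (see the survey~\cite{FS2}).

We are interested in cycles $C_n$ and paths $P_n$ on $n$ vertices. Rosta~\cite{R} and Faudree and Schelp~\cite{FS} showed that for $4\le 2d\le n$ and $n\ge 6$
\[
r(C_n,C_{2d})=\begin{cases}4d-1&\text{if $n$ is odd and $n\le 3d$,}\\ n+d-1&\text{otherwise,}\end{cases}
\]
and Gerencs\'er and Gy\'arf\'as~\cite{GG} showed that $r(P_n,P_m)=n+\lfloor m/2\rfloor-1$ for $2\le m\le n$. The size Ramsey numbers of paths and cycles are linear, by theorems of Beck~\cite{Beck} and of Haxell, Kohayakawa, and {\L}uczak~\cite{HKL}. Linearly many edges suffice even if the order may exceed the Ramsey number only by a factor $1+\eta$. This is due to Letzter~\cite{Let} for $(P_n,P_n)$, to Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{APS} for $(C_n,C_n)$, and to Bednarska-Bzd\c{e}ga and {\L}uczak~\cite{BL} for $(C_n,C_{2d})$.

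Without spare vertices the picture changes. {\L}uczak, Polcyn, and Rahimi~\cite{LPR} proved that $r^*(C_n,C_\ell)=\lceil (n+1)(2n-1)/2\rceil$ for large $n$ and odd $\ell\le n$, and asked what happens for even $\ell$. The best estimates we know of in that case come from~\cite{BL}: if $n\ge 64d$, then
\begin{equation}\label{eq:BL}
n\max\Big\{\frac{d+1}2,\frac{\log_2(n/d)}{8\log_2\log_2(n/d)}\Big\}\le r^*(C_n,C_{2d})\le 20dn\log_2(n/d),
\end{equation}
and the upper bound drops to $20dn$ for large $d\ge 10^{15}\sqrt{n\ln n}$. Our main result gives the exact value from this order of magnitude up to the diagonal.

\begin{theorem}\label{thm:cycles}
There is a constant $A$ such that the following holds whenever $d\ge2$ and $A\sqrt{n\ln n}\le d\le n/2$.
\begin{enumerate}
\item[(i)] If $n$ is even or $n\ge 3d+2$, then $r^*(C_n,C_{2d})=\lceil (d+3)(n+d-1)/2\rceil$.
\item[(ii)] If $n$ is odd and $n\le 3d$, then $r^*(C_n,C_{2d})=\lceil (2d+1)(4d-1)/2\rceil$.
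\item[(iii)] If $n=3d+1$ is odd, then $r^*(C_n,C_{2d})=(8-4\sqrt2+o(1))d^2$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

In particular, $r^*(C_n,C_n)=\lceil (n+6)(3n-2)/8\rceil$ for large even $n$. Together with~\cite{LPR}, Theorem~\ref{thm:cycles} determines $r^*(C_n,C_\ell)$ for all $2A\sqrt{n\ln n}\le\ell\le n$, exactly except for the family in (iii). The same proof settles the problem for paths.

\begin{theorem}\label{thm:paths}
There is a constant $A$ such that for $m\ge 2$ and $A\sqrt{n\ln n}\le m\le n$
\[
r^*(P_n,P_m)=\big\lceil \lceil m/2\rceil\,(n+\lfloor m/2\rfloor-1)/2\big\rceil .
\]
\end{theorem}

Our last result shows that the exponent $1/2$ in Theorem~\ref{thm:cycles} cannot be lowered, although the formula in (i) stays asymptotically correct as long as $d/\ln^2n\to\infty$.

\begin{theorem}\label{thm:short}
There are constants $A,c>0$ such that for all $2\le d\le n/4$
\[
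0\le r^*(C_n,C_{2d})-\tfrac12(d+3)(n+d-1)\le An\ln^2 n .
\]
If $d\le c\sqrt n$, then this difference is at least $cn\ln(n/d^2)$.
\end{theorem}

These theorems answer the three Open Problems of~\cite{BL}. They ask for the least exponents $a_3,a_2,a_1$ such that, for $2d\ge n^{a_i+\eta}$, the number $r^*(C_n,C_{2d})$ is respectively equal to $\lceil (d+1)(n+d-1)/2\rceil$, asymptotic to $d(n+d)/2$, and at most $20dn$. The guess made there was $a_3=2/3$ and $a_2=1/2$. It turns out that $d+1$ must be replaced by $d+3$, and that odd $n\in\{3d,3d+1\}$ must be excluded from the first two questions. After these corrections $a_3=1/2$ and $a_2=a_1=0$.

The paper is organized as follows. Section~\ref{s:lower} contains all the lower bounds. In Section~\ref{s:blue} we use the Hamiltonicity of expanders~\cite{DMMPS} to show that, in a well-connected blue graph, the only obstruction to a cycle $C_n$ is a set of at least $d$ vertices which is almost cut off from the rest. In Section~\ref{s:host} we construct nearly regular graphs in which such a set forces a red $C_{2d}$. Here every two neighbors of a vertex $v$ need common neighbors in $N(v)$. A random graph of degree $d\ll n^{2/3}$ does not provide them, so we use a thinned blow-up of a random graph. Theorems~\ref{thm:cycles} and~\ref{thm:paths} are proved in Section~\ref{s:main}, and Theorem~\ref{thm:short} in Section~\ref{s:short}. The last section lists what remains open.

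We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and put $e(S,S')=\sum_{x\in S}|N(x)\cap S'|$. Floors and ceilings are omitted where they do not matter.

\section{Lower bounds}\label{s:lower}

The first lemma gives the lower bounds in Theorems~\ref{thm:cycles} and~\ref{thm:paths}. We claim no novelty for its degree bounds, which belong to the theory of star-critical Ramsey numbers (for cycles see Zhang, Broersma, and Chen~\cite{ZBC}). The coloring in (ii) is the one used in~\cite{LPR}.

\begin{lemma}\label{l:lower}
Let $G$ have $N$ vertices, and in (i)--(iii) let $G\to(C_n,C_{2d})$, where $4\le 2d\le n$.
\begin{enumerate}
\item[(i)] If $N=n+d-1$, then $\delta(G)\ge d+3$.
\item[(ii)] If $n$ is odd and $N=4d-1$, then $\delta(G)\ge 2d+1$.
\item[(iii)] If $n$ is odd and $N=4d$, then $e(G)\ge(8-4\sqrt2-o(1))d^2$.
\item[(iv)] If $G\to(P_n,P_m)$, $4\le m\le n$, and $N=n+\lfloor m/2\rfloor-1$, then $\delta(G)\ge\lceil m/2\rceil$.
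\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $N(v)\subseteq W\cup\{b_1,b_2,b_3\}$, where $|W|=d-1$, $v\notin W$, and the $b_i$ are distinct vertices of $B=V\setminus(W\cup\{v\})$. Color blue the edges inside $B$, the edges from $b_1$ to $W$, and $vb_3$. Color the rest red. Vertices outside $B$ have blue degree at most one and $|B|=n-1$, so there is no blue $C_n$. No red cycle passes through $b_1$, so every edge of a red cycle, except possibly $vb_2$, meets $W$. Hence red cycles have at most $2d-1$ edges.

(ii) If $\deg v\le 2d$, take a set $W\not\ni v$ of $2d-1$ vertices containing all but at most one of the neighbors of $v$. Color the edges leaving $W$ blue and the others red. The blue graph is bipartite. A red $C_{2d}$ would have to span $V\setminus W$, but $v$ has red degree at most one.

(iii) The same coloring shows that for $u\ne v$ no set of $2d-1$ other vertices contains $N(\{u,v\})$. So every two vertices have at most $N/2$ common non-neighbors, and
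\[
\sum_{w\in V}\binom{N-1-\deg w}{2}\le\frac N2\binom N2 .
\]
By convexity the average degree is at least $(1-1/\sqrt2-o(1))N$.

(iv) Let $\deg v<\lceil m/2\rceil$. Take a set $W\not\ni v$ of $\lfloor m/2\rfloor-1$ vertices containing as many neighbors of $v$ as possible. Color the edges meeting $W\cup\{v\}$ red and the others blue. Blue paths have at most $n-1$ vertices, and red paths have at most $m-2$ edges.
\end{proof}

For small $d$ we also need vertices of large degree, on every scale. The summation over scales below is a device known from lower bounds for superconcentrators~\cite{Pip,Pud}.

\begin{lemma}\label{l:excess}
If $G$ has $N=n+d-1$ vertices and $G\to(C_n,C_{2d})$, where $4\le 2d\le n$, then
\[
e(G)\ge \frac{(d+3)N}2+\frac N{280}\log_2\frac{N}{2800d^2}.
\]
\end{lemma}

\begin{proof}
Let $d_1\ge\dots\ge d_N$ be the degrees of $G$, and let $1\le s\le N/(2800d^2)$. We first show that
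\begin{equation}\label{eq:squares}
\sum_{i>s}d_i^2\ge \frac{N^2}{100s}.
\end{equation}
Let $T$ consist of the $s$ vertices of largest degree, and call two vertices of $G-T$ close if their distance in $G-T$ is one or two. The sum in \eqref{eq:squares} bounds the number of ordered close pairs. So if \eqref{eq:squares} fails, at most $N/5$ vertices are close to $N/(20s)$ or more others. From the remaining vertices of $G-T$ we greedily choose a set $S$ of $2s$ vertices, no two of them close. At most $N/10$ vertices are close to a vertex of $S$.

If $s\ge d$, color the edges between $S$ and $V\setminus T$ red and the others blue. The red graph is a star forest. A blue cycle contains at most $|T|=s$ vertices of $S$, so it misses at least $d$ vertices of $G$.

If $s<d$, form a $d$-element set $X\subseteq V\setminus T$ from $s+1$ groups: $s$ single vertices of $S$, and one group of $d-s$ vertices which are neither in $S$ nor close to it. Color the edges meeting $X$ red and the others blue. There is no blue $C_n$. A red $C_{2d}$ would cover $X$ and alternate between $X$ and its complement. It would change groups at least $s+1$ times, each time through a new vertex of $T$, which is impossible. In both cases $G\not\to(C_n,C_{2d})$, so \eqref{eq:squares} holds.

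Put $x_i=d_i-d-3$, which is nonnegative by Lemma~\ref{l:lower}, and $x_i=0$ for $i>N$. Since $x_i^2\ge d_i^2/2-7d^2$, we get $\sum_{i>s}x_i^2\ge N^2/(400s)$. For $s=2^j$ this gives
\[
\frac N{20}\le 2^{j/2}\Big(\sum_{l\ge j}2^lx_{2^l}^2\Big)^{1/2}\le\sum_{l\ge j}2^{(j-l)/2}\,2^lx_{2^l}.
\]
The sum of the right-hand sides over all $j\ge0$ is at most $3.5\sum_l2^lx_{2^l}\le 7\sum_ix_i$. Hence $\sum_i x_i\ge \frac N{140}\log_2\frac N{2800d^2}$, as required.
\end{proof}

\section{Long blue cycles}\label{s:blue}

A graph is \textbf{$h$-joined} if there is an edge between any two disjoint sets of at least $h$ vertices. We use the following theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite[Theorem~7.1]{DMMPS}.

\begin{theorem}\label{thm:ham}
There is an integer $K_0\ge10$ with the following property. If a graph on $M\ge3$ vertices is $M/(2K_0)$-joined and $|N(S)|\ge K_0|S|$ whenever $|S|<M/(2K_0)$, then every two of its vertices are the ends of a Hamilton path.
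\end{theorem}

For the rest of the paper we fix
\[
K=K_0+3\qquad\text{and}\qquad\gamma=1/(100K).
\]
We also need the extendability method, which originates with Friedman and Pippenger~\cite{FP} and was developed by Glebov, Johannsen, and Krivelevich. A subgraph $F\subseteq H$ with $\Delta(F)\le K$ is \textbf{$(K,h)$-extendable} if every $S\subseteq V(H)$ with $0<|S|\le 2h$ satisfies
\[
\Big|\bigcup_{x\in S}N_H(x)\setminus V(F)\Big|\ge (K-1)|S|-\sum_{x\in S\cap V(F)}(\deg_Fx-1).
\]
The next statement is a special case of Corollary~3.12 in Montgomery~\cite{Mon}.

\begin{lemma}\label{l:connect}
Let $F$ be a $(K,h)$-extendable subgraph of an $h$-joined graph on $M$ vertices, with $M$ large. Let $a\ne b$ be vertices of degree at most $K/2$ in $F$, and let $\ln M\le l\le M-|V(F)|-10Kh$. Then there is an $a$--$b$ path $P$ of length $l$, with interior outside $F$, such that $F\cup P$ is $(K,h)$-extendable.
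\end{lemma}

Together these results give cycles of prescribed length through prescribed pairs.

\begin{lemma}\label{l:cycle}
Let $H$ be an $h$-joined graph on $M$ vertices, where $M$ is large and $1\le h\le M/(50K)$. Let $Z$ be the union of disjoint pairs $a_1b_1,\dots,a_qb_q$ of its vertices, $0\le q\le M^{0.9}$. Suppose that $|N(S)\setminus Z|\ge (K+2)|S|$ whenever $|S|\le h$. Then for $2(q+1)\ln M\le\ell\le M$ the graph $H+\{a_1b_1,\dots,a_qb_q\}$ has a cycle of length $\ell$ containing all the edges $a_ib_i$.
\end{lemma}

\begin{proof}
If $q=0$, take any edge as $a_1b_1$ and continue with $q=1$. Now $|N(S)\setminus Z|\ge K|S|$ for $|S|\le h$. The same holds for $h<|S|\le 2h$, because then $|N(S)|\ge M-3h$. So the edgeless graph on $Z$ is $(K,h)$-extendable. By Lemma~\ref{l:connect} we join $b_i$ to $a_{i+1}$, for $i=1,\dots,q-1$ in turn, by paths of length $\lceil\ln M\rceil$. With the edges $a_ib_i$ they form a path $P$ from $a_1$ to $b_q$, whose length is $o(M)$ and at most $\ell-\ln M$. If $\ell\le M/2$, one more application of Lemma~\ref{l:connect} closes $P$ to the required cycle.

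If $\ell>M/2$, we use that lemma to join $a_1$ and $b_q$ by a path $P'$ with $\lceil M/2\rceil$ interior vertices. The resulting extendable subgraph $F$ has maximum degree two. Delete from $H$ the interior of $P$ and $M-\ell$ interior vertices of $P'$. The remaining graph $H'$ has $M'\ge M/3$ vertices and is $h$-joined. Only vertices of $F$ were deleted, so $|N_{H'}(S)|\ge(K-3)|S|=K_0|S|$ for $|S|\le 2h$. If $2h<|S|<M'/(2K_0)$, then $|N_{H'}(S)|\ge M'-|S|-h\ge K_0|S|$. By Theorem~\ref{thm:ham}, $H'$ has a Hamilton path from $a_1$ to $b_q$, which completes $P$ to a cycle of length $\ell$.
\end{proof}

Consider now a graph with blue and red edges. A \textbf{cherry} is a blue path with two edges. A pair $(X,T)$ of disjoint vertex sets is a \textbf{barrier} if every vertex of $X$ has at most one blue neighbor in
\[
U=V\setminus(X\cup T).
\]
Whenever a barrier is given, $U$ denotes this set. The point of the next lemma is that $|T|$ is bounded in terms of the excess of $|X|$ over $d$.

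\begin{lemma}\label{l:barrier}
Let $N=n+d-1$ be large and $d\le\gamma N$. Suppose that in a colored graph on $N$ vertices the blue graph is $\gamma N$-joined and contains no $C_n$. Then there is a barrier $(X,T)$ with $|X|=d+\mu$, $\mu\ge0$, $|T|\le 2K|X|$, and $|U|\ge N/2$, such that
\[
|T|\le 2K\mu\qquad\text{or}\qquad\mu\ge N^{0.8}.
\]
Moreover, the blue graph on $V\setminus X$ is hamiltonian.
\end{lemma}

\begin{proof}
Put $h=\lceil\gamma N\rceil$. Consider barriers $(X,T)$ with $|X|\le 2h$, together with a family of $y\ge0$ disjoint cherries with centers in $X$ and ends in $T$. Choose these objects so as to maximize
\[
\Phi=(K+5)|X|-|T|+3y .
\]
Let $Y$ be the set of centers and $Z$ the set of ends. No vertex of $X\setminus Y$ has two blue neighbors outside $X\cup Z$, since we could put them in $T$, add a cherry, and increase $\Phi$. So $(X\setminus Y,Y\cup Z)$ is a barrier. Comparing with this barrier, taken with no cherries, we obtain $\Phi\ge(K+5)(|X|-y)-3y$, that is,
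\begin{equation}\label{eq:T}
|T|\le (K+11)y\le 2Ky\le 2K|X|.
\end{equation}
Thus $|X\cup T|\le(4K+2)h\le N/2$, and at least $|U|-|X|\ge h$ vertices of $U$ have no blue neighbor in $X$. It follows that $|X|<h$.

Let $S\subseteq V\setminus X$, $|S|\le h$, and let $W$ be the set of blue neighbors of $S$ in $U\setminus S$. Then $(X\cup S,(T\setminus S)\cup W)$ is a barrier in which at least $y-|S|$ of our cherries survive. The maximality of $\Phi$ gives $|W|\ge(K+2)|S|$. Hence Lemma~\ref{l:cycle} applies to the blue graph on $V\setminus X$, with the ends of any $q\le N^{0.8}+1$ of our cherries as the pairs.

With $q=0$ it shows that this graph is hamiltonian and, as there is no blue $C_n$, that it has fewer than $n$ vertices. So $|X|=d+\mu$ with $\mu\ge0$. Suppose that $\mu<N^{0.8}$ and $y>\mu$. Take a Hamilton cycle through $\mu+1$ of the pairs and replace each pair by its cherry. This gives a blue cycle of length $N-|X|+\mu+1=n$, a contradiction. Hence $\mu\ge N^{0.8}$ or $y\le\mu$, and \eqref{eq:T} completes the proof.
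\end{proof}

\section{Construction of the Ramsey graphs}\label{s:host}

In this section $N$ is large, $d\le 0.34N$, and $d\le D\le 0.51N$. For a large absolute constant $A_0$ we put $k=\lceil A_0(N/d)\ln N\rceil$, and we assume that
\begin{equation}\label{eq:k}
k\le\gamma d/100 .
\end{equation}
A \textbf{host} is a graph with $N$ vertices, minimum degree $D$, and $\lceil DN/2\rceil$ edges, which has the following properties.
\begin{enumerate}
\item[(G1)] $e(S,S')\ge\frac d{2N}|S||S'|$ whenever $|S|,|S'|\ge k$.
\item[(G2)] $|N(u)\cup N(v)|\ge1.1d$ for all $u\ne v$.
\item[(G3)] If $\emptyset\ne W'\subseteq W\subseteq N(v)$, $|W|\le 6k$, and $|W\setminus W'|\le2$, then there are two vertices in $N(v)\setminus W$ which have at least $\min\{2,|W'|\}$ neighbors in $W'$ each.
\end{enumerate}
To adjust the degrees we use the following consequence of Tutte's theorem.

\begin{lemma}\label{l:factor}
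Let $\phi\ge100k$. Let $R$ be a graph on $N$ vertices with $\delta(R)\ge4\phi$ and $e_R(S,S')\ge4\phi|S||S'|/N$ for $|S|,|S'|\ge k$. If an integer function $f$ on $V(R)$ has even sum and $0.9\phi\le f\le1.1\phi$, then $R$ has a spanning subgraph with degrees $f$.
\end{lemma}

\begin{proof}
By the $f$-factor theorem~\cite{Tut} it suffices to check that for all disjoint $S,T$
\[
f(S)-f(T)+e_R(T,V\setminus S)\ge q(S,T),
\]
where $q(S,T)$ counts the components $C$ of $R-S-T$ with $f(C)+e_R(C,T)$ odd. As $R$ is connected, $q(\emptyset,\emptyset)=0$. As $R$ has no independent $k$-set, always $q(S,T)<k$. If $S\neq\emptyset$ and $|S|\ge2|T|$, the left-hand side is at least $0.35\phi\ge k$. If $|S|<2|T|$, then $e_R(T,V\setminus S)\ge4\phi|T|/3$. This follows from the minimum degree when $|T|<k$, and from $|V\setminus S|\ge N/3$ otherwise. So the left-hand side is at least $0.2\phi\ge k$.
\end{proof}

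\begin{lemma}\label{l:host}
A host exists. If $0<\theta\le0.01$ is fixed, $d\ge\gamma N/4$, and $N$ is large in terms of $\theta$, then there is a host which also has the following property, where $p=(1-\theta)D/N$.
\begin{enumerate}
\item[(G4)] For $i\le3$, the neighborhoods of any $i$ vertices have intersection of size at least $(p^i-o(1))N$ and union of size at least $(1-(1-p)^i-o(1))N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we define edge-disjoint graphs $G^-$ and $R$. We put $f(v)=D-\deg_{G^-}v$, increased by one at a single vertex if $DN$ is odd, and obtain $G$ by adding to $G^-$ the subgraph of $R$ given by Lemma~\ref{l:factor}.

For the first statement, split the vertices into clusters of size $3000$ or $3001$, and make each cluster a clique of $G^-$. Declare each pair of clusters active, independently, with probability $1.35D/N$. For each active pair $Q,Q'$, independently, choose uniformly random partitions $(Q_1,Q_2,Q_3)$ of $Q$ and $(Q_1',Q'_2,Q'_3)$ of $Q'$ into parts of size $1000$ or $1001$. The pairs between $Q_i$ and $Q'_i$, $i=1,2,3$, become edges of $R$. All other pairs between $Q$ and $Q'$ become edges of $G^-$. With probability $1-o(1)$:
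\begin{itemize}
\item all degrees are $(0.9\pm0.005)D$ in $G^-$ and at least $0.4D$ in $R$;
\item the union of the $G^-$-neighborhoods of any two vertices has size at least $1.1D$;
\item any three vertices of one cluster have at least $D/3$ common neighbors in $G^-$;
\item any two $k$-sets satisfy $e_{G^-}(S,S')\ge0.5Dk^2/N$ and $e_R(S,S')\ge0.4Dk^2/N$.
\end{itemize}
Indeed, the expected degrees are $(0.9\pm0.001)D$ and $(0.45\pm0.001)D$. The other expectations are at least $1.19D$, $0.39D$, $0.89Dk^2/N$, and $0.44Dk^2/N$. Each count is, up to an additive constant, a sum of independent nonnegative variables bounded by an absolute constant, indexed by clusters or by pairs of clusters. By Chernoff's inequality each event in the first three items fails with probability $e^{-\Omega(D)}$, and each event in the last fails with probability at most $N^{-3k}$, provided $A_0$ is large.

By averaging, the density bounds in the last item extend to all larger sets. So Lemma~\ref{l:factor} applies with $\phi=D/10$, and $G$ satisfies (G1) and (G2). To check (G3), let $Q$ be the cluster of $v$. If $W'$ contains two vertices of $Q$, then these two and $v$ have at least $D/3\ge|W|+2$ common neighbors, and we are done. Otherwise $|W\cap Q|\le3$. Every neighbor of $v$ in $G$ lies in $Q$ or in a cluster forming an active pair with $Q$, so it is adjacent to all but at most $1001$ vertices of $Q$. Hence any one or two vertices of $W'$ have at least $998$ common neighbors in $Q$, and all but at most four of these lie in $N(v)\setminus W$.

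For the second statement let $G^-$ be the random graph $G(N,p)$ and let $R$ be its complement. Now $k=O(\ln N)$. Chernoff's inequality gives (G1) and (G4) for $G^-$, and the assumptions of Lemma~\ref{l:factor} with $\phi=\theta D$. Finally, (G4) implies (G2) and (G3).
\end{proof}

In the next two lemmas $G$ is a host with edges colored blue and red. Let $C^+_{2j}$ denote $C_{2j}$ with a pendant edge; it contains $C_{2j}$, $P_{2j}$, and $P_{2j+1}$. By (G1) and \eqref{eq:k},
\begin{equation}\label{eq:few}
\text{if $|W|\ge\gamma N/2$, then fewer than $k$ vertices have at most $6k$ neighbors in $W$.}
\end{equation}
We find red cycles by a bipartite version of P\'osa's rotations~\cite{Posa}.

\begin{lemma}\label{l:rotate}
Let $X,U$ be disjoint sets with $|X|=j\ge d/2$ and $|U|\ge j+\gamma N/2$. Suppose that every vertex of $X$ sends at least $5k$ edges to $U$, at most one of them blue. Then there is a red $C_{2j}^+$. Moreover, any two vertices $a,a'\in X$ are the ends of a red path which covers $X$ and alternates between $X$ and $U$.
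\end{lemma}

\begin{proof}
Order $X$ cyclically, and assign to some consecutive pairs distinct \emph{links}, that is, common red neighbors in $U$. For the second statement we require that $a,a'$ be consecutive and have no link; we call this pair reserved. Choose the order and the assignment with as many links as possible. Let $U_0$ be the set of unused vertices of $U$, and call a vertex of $X$ \emph{rich} if it has at least $2k$ red neighbors in $U_0$. By \eqref{eq:few}, fewer than $k$ vertices of $X$ are not rich. It is enough to show that every unreserved consecutive pair has a link, since a rich vertex supplies the pendant edge.

Suppose that the order is $x_1,\dots,x_j$ and that the unreserved pair $x_jx_1$ has no link. We may assume that $x_1$ is rich. Otherwise $x_1$ has red edges to at least $3k$ links, and so to the link of some pair $x_ix_{i+1}$ with $x_i$ rich. We then pass to the order
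\begin{equation}\label{eq:rot}
x_i,x_{i-1},\dots,x_1,x_{i+1},\dots,x_j
\end{equation}
and give this link to $x_1x_{i+1}$. This changes neither $U_0$, nor the last vertex, nor the reserved pair. In the same way we may assume that $x_j$ is rich too.

Choose disjoint $k$-sets $W,W'\subseteq U_0$ of red neighbors of $x_1$ and $x_j$, respectively. By (G1), any $k$ vertices of $X$ send more than $k$ edges to $W$, and hence a red one. So fewer than $k$ vertices of $X$ lack a red neighbor in $W$, and likewise for $W'$. Thus there is an unreserved pair $x_ix_{i+1}$, $2\le i\le j-2$, such that $x_{i+1}$ has a red neighbor in $W$ and $x_i$ has one in $W'$. In the order \eqref{eq:rot} we lose at most one link and gain two, a contradiction.
\end{proof}

\begin{lemma}\label{l:red}
Let $(X,T)$ be a barrier and $d\le j\le1.05d$.
\begin{enumerate}
\item[(a)] If $|X|\ge j+k$ and $|U|\ge j+\gamma N/2$, there is a red $C_{2j}^+$.
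\item[(b)] If $|X|\ge j+1$ and $|X\cup T|\le1.05d$, there is a red $C^+_{2j}$.
\item[(c)] If $|X|=j$, $T=\emptyset$, and $D\ge j+3$, there is a red $C_{2j}$.
\item[(d)] If $|X|=j$, $T=\emptyset$, and no blue edge leaves $X$, there is a red $P_l$ for each $l\in\{2j,2j+1\}$ with $\lceil l/2\rceil\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $X$ \emph{trapped} if it has fewer than $6k$ neighbors in $U$. In (a) fewer than $k$ vertices are trapped, by \eqref{eq:few}. In the other cases $|U|\ge j+N/4$, and at most one vertex is trapped, by (G2) and $1.05d+12k<1.1d$. If $j$ vertices of $X$ are not trapped, Lemma~\ref{l:rotate} gives a red $C_{2j}^+$. This leaves (c) and (d) with exactly one trapped vertex $v$. Put $W=N(v)\cap U$. Then $D-j+1\le|W|<6k$ and $N(v)\setminus W\subseteq X$.

In (c) we have $|W|\ge4$. Let $W'$ be the set of red neighbors of $v$ in $W$, so $|W\setminus W'|\le1$. By (G3) some $a\in X\setminus\{v\}$ has two neighbors in $W'$, and hence a red neighbor $b\in W'$. Applying (G3) to $W'\setminus\{b\}$, we find $a'\in X\setminus\{v,a\}$ with a red neighbor $b'\in W'\setminus\{b\}$. Lemma~\ref{l:rotate}, applied to $X\setminus\{v\}$ and $U\setminus\{b,b'\}$, closes the red path $abvb'a'$ to a red $C_{2j}$.

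In (d) we have $|W|\ge1$, and $|W|\ge2$ if $l=2j+1$. By (G3) some $a\in X\setminus\{v\}$ has a neighbor $b\in W$. If $l=2j+1$, set aside another vertex $b'\in W$. Take $a'\in X\setminus\{v,a\}$ and a neighbor $u\in U$ of $a'$ not chosen so far. Lemma~\ref{l:rotate}, applied to $X\setminus\{v\}$ and the rest of $U$, gives a red path $vba\dots a'u$ on $2j$ vertices. If $l=2j+1$ we add the edge $b'v$.
\end{proof}

\section{Proof of Theorems~\ref{thm:cycles} and~\ref{thm:paths}}\label{s:main}

Let $(H_1,H_2)$ be $(C_n,C_{2d})$, or $(P_n,P_m)$ with $d=\lfloor m/2\rfloor$, and let $N=r(H_1,H_2)$. If $A$ is large, then $N$ is large and \eqref{eq:k} holds. In the three parts of Theorem~\ref{thm:cycles} we put, respectively,
\[
D=d+3,\qquad D=2d+1,\qquad D=\lceil(1-1/\sqrt2+\theta)N\rceil,
\]
and for paths $D=\lceil m/2\rceil$. In part (iii) the constant $\theta\le0.01$ is arbitrarily small and $N$ is large in terms of $\theta$; elsewhere $\theta=0.01$. Let $G$ be a host, satisfying (G4) if $d\ge\gamma N/4$. By Lemma~\ref{l:lower} it remains to prove that $G\to(H_1,H_2)$. Suppose, for a contradiction, that $G$ is colored with no blue $H_1$ and no red $H_2$.

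\subsection*{The case $d<\gamma N/4$}
Here $N=n+d-1$, and there is no blue $C_n$ and no red $C^+_{2d}$. If two disjoint sets $X,U$ of at least $\gamma N$ vertices had no blue edge between them, the barrier $(X,V\setminus(X\cup U))$ would contradict Lemma~\ref{l:red}(a). So the blue graph is $\gamma N$-joined. Take the barrier from Lemma~\ref{l:barrier}. By Lemma~\ref{l:red}(a) we have $\mu<k<N^{0.8}$. Hence $|T|\le2K\mu$ and $|X\cup T|\le d+(2K+1)k\le1.05d$. Now Lemma~\ref{l:red}(b) gives $\mu=0$, and so $T=\emptyset$. For cycles this contradicts Lemma~\ref{l:red}(c). For paths, $V\setminus X$ spans a blue $C_{n-1}$, so no blue edge leaves $X$, which contradicts Lemma~\ref{l:red}(d).

\subsection*{The case $d\ge\gamma N/4$}
As in~\cite{LPR}, we first use the Regularity Lemma to find the rough shape of the coloring. Fix $\xi>0$ small in terms of $\gamma$ and $\theta$, and put $h=\xi^{1/3}N$ and $\tau=\xi^{1/4}N$.

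\begin{lemma}\label{l:stab}
One of the following holds.
\begin{enumerate}
\item[(S1)] Some set $B$ of at least $N-d-\xi N$ vertices spans at most $\xi N^2$ red edges.
\item[(S2)] $N\le3d+\xi N$, and some set $B$ of at least $N-d-\xi N$ vertices spans at most $\xi N^2$ blue edges.
\item[(S3)] $H_1$ is an odd cycle, $N\le4d+\xi N$, and there are disjoint sets $B_1,B_2$ of size $(1/2-\xi)N$, each spanning at most $\xi N^2$ blue edges, with at most $\xi N^2$ red edges between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps\ll\beta\ll\xi$. Apply Szemer\'edi's Regularity Lemma to both colors and discard the clusters lying in many irregular pairs. We get $t\ge1/\beta$ equal clusters covering all but $\beta N$ vertices, with $t$ bounded, such that in the graph $\bR$ of pairs which are $\eps$-regular in both colors every cluster has fewer than $\beta t$ non-neighbors. Give an edge of $\bR$ each color which has density at least $\beta$ in the pair. By (G1) every edge gets a color.

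We measure sets and matchings in $\bR$ by the number of their vertices and edges, respectively, divided by $t$, and write $\|Y\|=|Y|/t$. The notation $x\lesssim y$ means $x\le y+O(\beta)$, and $x\approx y$ means $|x-y|=O(\beta)$. A monochromatic matching is connected if it lies in one component of its color. By {\L}uczak's connected matching lemma~\cite{L,FL}, a connected matching of size $x$ yields cycles in $G$, in its color, of all even lengths between $\beta N$ and $(2x-3\beta)N$. If the component is not bipartite, it yields the odd lengths in this range too.

Put $\alpha=d/N\lesssim1/3$. Then red connected matchings have size $\lesssim\alpha$. Since $n\le N-d+1$, blue ones have size $\lesssim(1-\alpha)/2$, unless $H_1$ is an odd cycle and the component is bipartite.

We make two observations. First, if $Y$ is split into parts of size at most $b$ with no blue edges between them, then
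\begin{equation}\label{eq:multi}
\min\{\|Y\|/2,\ \|Y\|-b\}\lesssim\alpha .
\end{equation}
Indeed, merge the two smallest parts until at most three remain; each has size at most $\max\{b,\|Y\|/2\}$. The complete multipartite graph on these parts has a matching of size at least the left-hand side minus $1/t$. Replacing its edges between each two parts by a maximal matching of $\bR$ on the same vertices and between the same parts, we lose $O(\beta)$. The resulting red matching is connected if the second largest part has size at least $3\beta$, and otherwise \eqref{eq:multi} is trivial.

Let $L$ be a largest blue component and $O=V(\bR)\setminus L$. By \eqref{eq:multi}, $\|O\|\lesssim\alpha$. Second, if $I,S\subseteq L$ are disjoint, $I$ spans no blue edge, $\|I\|\ge1/4$, and $\|O\|\lesssim\|S\|$, then
\begin{equation}\label{eq:IO}
\|I\|/2+\|O\|\lesssim\alpha ,
\end{equation}
because maximal matchings inside $I$ and between $O$ and $S$ together form a red connected matching.

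Suppose that $H_1$ is an odd cycle and $L$ is bipartite in blue, with sides $I,S$, where $|I|\ge|S|$. Then $\alpha\lesssim1/4$ and $\|I\|\ge(1-\|O\|)/2$. The red matching inside $I$ shows that $\|I\|\lesssim1/2$, so $\|O\|\lesssim1/4\lesssim\|S\|$. Now \eqref{eq:IO} gives $\|O\|\approx0$, $\alpha\approx1/4$, and $\|I\|\approx\|S\|\approx1/2$. A red edge between $I$ and $S$ would create a red connected matching of size $\approx1/2$. So there is none, and (S3) holds.

In all other cases the largest blue matching in $L$ has size $\nu\lesssim(1-\alpha)/2$. By the Tutte--Berge formula there is $S\subseteq L$ such that a set $I$ with one vertex from each blue component of $L\setminus S$ satisfies
\[
\|I\|\ge\|L\|-2\nu+\|S\|,\qquad\text{and so}\qquad \alpha+\|S\|\lesssim\|I\|+\|O\|.
\]
In particular $\|S\|\le\nu$, as $I\subseteq L\setminus S$. Let $B'$ be a largest blue component of $Y=V(\bR)\setminus S$. By \eqref{eq:multi} and $\|O\|\lesssim\alpha$, either $\|Y\|\lesssim2\alpha$, or $B'\subseteq L$ and $\|Y\setminus B'\|\lesssim\alpha$.

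In the first case $1-2\alpha\lesssim\|S\|\lesssim(1-\alpha)/2$, so $\alpha\approx\|S\|\approx1/3$ and $2/3\lesssim\|I\|+\|O\|$. Then \eqref{eq:IO} gives $\|O\|\approx0$, and the union of the clusters in $I$ satisfies (S2).

In the second case $Y\setminus B'$ contains $O$ and all but one vertex of $I$. Hence $\|S\|\approx0$, $\|Y\setminus B'\|\approx\alpha$, and $\|B'\|\approx1-\alpha$. Using edges between $B'$ and $Y\setminus B'$, any red matching of size $x\le0.1$ in $B'$ extends to a red connected matching of size $\approx\alpha+x$. So a maximal red matching in $B'$ has size $O(\beta)$, and $B'$ spans $O(\beta t^2)$ red edges. The union of its clusters satisfies (S1).
\end{proof}

The next lemma holds also with the colors exchanged.

\begin{lemma}\label{l:dense}
Let a set $B$ of at least $N/3$ vertices span at most $\xi N^2$ red edges, and let $B^*$ be the set of all vertices with at least $\tau$ blue neighbors in $B$. Then $|B\setminus B^*|\le h$. Moreover, let $N/4\le\ell\le|B|+2\xi N$ and $q=\ell-|B^*|$. If $q\le0$, then $B^*$ contains a blue $C_\ell$. If $q\ge1$ and there are $q$ disjoint cherries with centers outside $B^*$ and ends in $B^*$, then $G$ contains a blue $C_\ell$.
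\end{lemma}

\begin{proof}
By (G1), an $h$-set $S\subseteq B$ has $e(S,B)\ge\gamma hN/24>h\tau+2\xi N^2$, so it meets $B^*$. This proves the first claim, and gives $\ell-|B\cap B^*|\le2h$. Similarly, the blue graph on $B$ is $h$-joined, since $\gamma h^2/8>\xi N^2$.

If $\ell\le|B\cap B^*|$, put $B'=B\cap B^*$. Otherwise choose $B'$ with $B\cap B^*\subseteq B'\subseteq B^*$ and $|B'|=\min\{\ell,|B^*|\}$. Then $|B'\setminus B|\le2h$, so the blue graph on $B'$ is $3h$-joined. Its minimum degree is at least $\tau-h$, which is much larger than $Kh$. If $q\le0$, we apply Lemma~\ref{l:cycle} with no pairs.

If $q\ge1$, then $B'=B^*$ and $q\le2h$. We join the cherries greedily into one path by blue paths of length three in $B'$, each time taking a blue edge between disjoint $3h$-sets of unused blue neighbors of two ends. The interior of this path contains at most $8h$ vertices of $B'$. Delete them, and apply Lemma~\ref{l:cycle} to get a Hamilton cycle through the pair formed by the two ends of the path. Replacing the pair by the path gives a blue cycle on $|B^*|+q=\ell$ vertices.
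\end{proof}

\emph{Suppose that (S1) or (S2) holds.} In (S2) the graph $H_1$ is not an odd cycle, because $N<4d-1$; there we exchange the colors, and also the names $H_1$ and $H_2$. So in both cases $B$ spans few red edges. Put
\[
\ell=|V(H_1)|,\qquad j=\lfloor|V(H_2)|/2\rfloor,\qquad g=N-\ell+1 .
\]
Then $H_2\subseteq C_{2j}^+$, $d\le j\le1.05d$, and $N/2\le\ell\le|B|+2\xi N$. Moreover $g\ge j$. In (S1) this says that $N\ge n+d-1$. In (S2) we have $g=n-\lceil\ell/2\rceil\ge\lfloor n/2\rfloor=j$, with equality only if $\lceil n/2\rceil=\lceil\ell/2\rceil$. It follows that if $g=j$, then $D\ge j+3$ for cycles and $D=\lceil|V(H_2)|/2\rceil$ for paths.

Let $X_0=V\setminus B^*$ and $q=\ell-|B^*|$. By Lemma~\ref{l:dense} we have $1\le q\le2h$, $|B^*\setminus B|\le 2h$, and
\[
g+q-1=|X_0|\le d+2h .
\]
Take a maximal family of disjoint cherries with centers in $X_0$ and ends in $B^*$. Let $Y$ be the set of centers and $Z$ the set of ends. Then $|Y|\le q-1$ by Lemma~\ref{l:dense}, and every vertex of $X_0\setminus Y$ has at most one blue neighbor in $B^*\setminus Z$.

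Suppose that there is a vertex $u\in Y$, and let $W$ be the set of its blue neighbors in $B^*$, so $|W|\le\tau+2h$. Then
\[
X=(X_0\setminus Y)\cup\{u\},\qquad T=(Y\setminus\{u\})\cup Z\cup W
\]
is a barrier with $|X|\ge g+1$ and $|X\cup T|\le d+8h+\tau\le1.05d$, contrary to Lemma~\ref{l:red}(b). So $Y=\emptyset$, and $(X_0,\emptyset)$ is a barrier. By Lemma~\ref{l:red}(b) again, $|X_0|=g=j$ and $q=1$. For cycles this contradicts Lemma~\ref{l:red}(c). For paths, Lemma~\ref{l:dense} gives a blue $C_{\ell-1}$ spanning $B^*$, so no blue edge leaves $X_0$. This contradicts Lemma~\ref{l:red}(d).

\medskip
\emph{Suppose that (S3) holds.} Then $n$ is odd, $n\le0.76N$, and $p\ge0.24$.

\begin{claim}\label{c:odd}
No vertex has $\tau$ blue neighbors in each of $B_1$ and $B_2$. No blue edge joins two vertices which both have $\tau$ blue neighbors in the same set $B_i$.
\end{claim}

\begin{proof}
Suppose that there is such a vertex or edge. Choose disjoint $h$-sets $W,W'$ in the two blue neighborhoods in question, avoiding the one or two given vertices. By (G1), any $h$ vertices of $B_1$ and any $h$ vertices of $B_2$ are joined by a blue edge. A balanced bipartite graph with this property has a path missing at most $4h$ vertices: stop a depth-first search when there are equally many finished and unvisited vertices (see~\cite{Let}). So there is a blue path on $0.9N$ vertices which alternates between $B_1$ and $B_2$ and avoids $W$, $W'$, and the given vertices.

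Orient this path and consider its subpaths on $n-3$ vertices in the first case, and on $n-4$ vertices in the second. At least $N/20$ of them start on the side opposite to $W$, and by parity they end on the side opposite to $W'$. For all but at most $2h$ of these, the first vertex has a blue neighbor in $W$ and the last has one in $W'$. Any such subpath closes to a blue $C_n$.
\end{proof}

Let $B^*_i$ be the set of vertices with at least $\tau$ red neighbors in $B_i$. Since $2d\le(N+1)/2$, Lemma~\ref{l:dense} gives $|B_i^*|\le2d-1$. So $E=V\setminus(B_1^*\cup B_2^*)$ has at least $N-4d+2$ vertices. By Claim~\ref{c:odd}, each vertex of $E$ has fewer than $2\tau$ neighbors in one of the sets $B_i$, and hence all but $3\tau$ of its neighbors in the other. By (G4) any two vertices have at least $N/20$ common neighbors, so the latter set is the same for all vertices of $E$, say $B_1$. Thus the neighborhoods of at most three vertices of $E$ cover at most $N/2+9\tau$ vertices. We compare this with (G4).

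If $n\ge3d+2$, then $|E|\ge3$, while $1-(1-p)^3>0.56$. This is a contradiction.

If $n=3d+1$, then $|E|\ge2$. Here $p\ge1-1/\sqrt2+\theta/2$, so $1-(1-p)^2\ge1/2+\theta/2$, again a contradiction.

If $n\le3d$, then $N=4d-1$ and $p\ge0.49$, so $E$ consists of a single vertex $v$. Hence $B_1^*$ and $B_2^*$ are disjoint and have $2d-1$ vertices each. Since $D=2d+1$, the vertex $v$ sends two edges to $B_2^*$. If both were red, Lemma~\ref{l:dense} would give a red $C_{2d}$. So there is a blue edge $vb$ with $b\notin B_1^*$. The vertices $v$ and $b$ have at least $N/20-3\tau$ common neighbors in $B_1$, and each has fewer than $\tau$ red neighbors there. This contradicts Claim~\ref{c:odd} and completes the proof of Theorems~\ref{thm:cycles} and~\ref{thm:paths}.\qed

\section{Proof of Theorem~\ref{thm:short}}\label{s:short}

Let $N=n+d-1$. The lower bounds follow from Lemmas~\ref{l:lower} and~\ref{l:excess}. For the upper bound we may assume that $n$ is large. By \eqref{eq:BL} and Theorem~\ref{thm:cycles} we may also assume that $A_1\ln N\le d=O(\sqrt{N\ln N})$, for a constant $A_1$ as large as we wish. Lemma~\ref{l:excess} suggests adding vertices of large degree on all scales. We do this in the manner of depth-two superconcentrators~\cite{Pip,RT}.

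Put $t=16/\gamma$ and $N'=\lfloor N/t\rfloor$. Fix $\eps>0$ small in terms of $t$, and then $A_1$ large. We need two graphs on $[N']=\{1,\dots,N'\}$.

The graph $\Gamma_1$ has all degrees between $3d/(8t)$ and $5d/(8t)$, and any two of its vertices have at most $\eps d$ common neighbors. By Chernoff's inequality, a random graph with edge probability $d/(2tN')$ has these properties with probability $1-o(1)$.

The graph $\Gamma_2$ has $O(N\ln^2N)$ edges and, for every $s\le N'$, an edge between any disjoint sets $I\subseteq[N']$ and $I'\subseteq[s]$ with $|I|,|I'|\ge\eps s$. To get it, join $i<j$ with probability $\min\{1,5\ln N/(\eps i)\}$. The expected number of edges is $O(N\ln^2N)$. For $a=\lceil\eps s\rceil$, each of the at most $N^{2a}$ relevant pairs of $a$-sets has no edge between them with probability at most $N^{-5a}$. So $\Gamma_2$ exists.

Split $N$ vertices into \textbf{classes} $Q_1,\dots,Q_{N'}$, all of size $t$ except that $t\le|Q_1|<2t$. Make each class a clique, and join $Q_i$ completely to $Q_j$ if $ij\in\Gamma_1$. So far all degrees are at most $d$. Put $D=d+\lceil\ln N\rceil$ and, as long as possible, join two nonadjacent vertices of degree less than $D$. The remaining vertices of degree less than $D$ form a clique, so at most $D^2$ further edges raise the minimum degree to $D$. Finally, join $Q_i$ completely to $Q_j$ if $ij\in\Gamma_2$. The resulting graph $G$ has at most $dN/2+O(N\ln^2N)$ edges. We shall show that $G\to(C_n,C_{2d})$.

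Say that $Q_i$, and each of its vertices, \textbf{sees} $Q_j$ if $i=j$ or $ij\in\Gamma_1\cup\Gamma_2$. For every $s\le N'$ the following holds.
\begin{enumerate}
\item[($*$)] Any $\eps s$ or more classes, and hence any $2t\eps s$ or more vertices, together see all but fewer than $\eps s$ of the first $s$ classes.
\end{enumerate}

\begin{lemma}\label{l:sparse}
Let $(X,T)$ be a barrier in a coloring of $G$, with $|U|\ge\gamma N$ and $|X|=d+\mu$, $\mu\ge0$. If $|X|\ge N/t^2$ or $|T|\le4K\mu$, then there is a red $C_{2d}$.
\end{lemma}

\begin{proof}
Call a class \emph{free} if it has at least nine vertices in $U$. We first find $s_0\le\min\{N',t|X|\}$ such that at least $2|X|$ of the first $s_0$ classes are free.

If $|X|\ge N/t^2$, move vertices from $X$ to $T$ until $|X|=\lceil N/t^2\rceil$, and redefine $\mu=|X|-d$; note that $\mu\ge|X|/2$. There are at least $(\gamma N-8N')/(2t)\ge4N/t^2$ free classes, so $s_0=N'$ will do. If $|X|<N/t^2$, then $|T|\le4K\mu$, and at most $|X\cup T|/(t-8)\le|X|$ classes are not free. So $s_0=3|X|$ will do.

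Put $h=\lceil4t^2\eps|X|\rceil$. We define three matchings between $X$ and the free classes, in which a vertex is always matched to a class it sees.

Let $\cM_1$ be a maximal matching which uses only the first $s_0$ classes. It misses at least $|X|\ge\eps s_0$ free classes among them. By ($*$) it misses fewer than $2t\eps s_0\le h/2$ vertices of $X$.

To get $\cM_2$, go through the free classes in increasing order and match each to a vertex not yet used in $\cM_2$, if this is possible. For $s\le|X|/2$, at least $s$ vertices are still unused after the first $s$ classes. So by ($*$), $\cM_2$ misses fewer than $\eps s$ free classes among the first $s$.

If $\mu\ge h$, put $\cM_3=E=\emptyset$. If $\mu<h$, let $\cM_3$ be a maximal matching between the vertices missed by $\cM_1$ and all free classes, and let $E$ be the set of vertices of $X$ missed by both $\cM_1$ and $\cM_3$. We claim that $|E|\le32t$. Indeed, $\mu<h$ implies that we are in the case $|T|\le4K\mu$, so $|X\cup T|\le2d$ and at most $4d/t$ classes are not free. By the bound on common neighbors in $\Gamma_1$, at most $16$ classes have $d/(4t)$ or more non-free neighbors in $\Gamma_1$. Every other class sees at least $d/(8t)\ge h$ free classes, so it contains no vertex of $E$.

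Define a graph $J$ on $X$. Two vertices form an \emph{ordinary} edge if one of them is matched, in some $\cM_i$, to a class seen by the other. Otherwise they form a \emph{special} edge if one of them is in $E$ and their common red neighbors in $U$ meet at least $64t$ classes.

A cycle of length $d$ in $J$ gives a red $C_{2d}$, since we can choose distinct common red neighbors in $U$ for its edges. There are at most $64t$ special edges on the cycle, and for them we use vertices from different classes. For an ordinary edge we use a class which defines it. A free class is matched to at most three vertices, so it serves at most six ordinary edges. Each time, at most six of its vertices in $U$ are already used, and at most two send a blue edge to an end of the current edge. So one of the nine is available.

The graph $J$ is $h$-joined. Indeed, any $h$ vertices are matched in $\cM_1$ to at least $h/2\ge\eps s_0$ of the first $s_0$ classes, and by ($*$) any other $h$ vertices see one of these. Let $S$ be a largest, possibly empty, set with $|S|\le2h$ and $|N_J(S)|\le(K+2)|S|$. Since $J$ is $h$-joined, $|S|<h$. So by the choice of $S$, the graph $J-S$ satisfies the assumptions of Lemma~\ref{l:cycle} with $q=0$. If $|S|\le\mu$, it has at least $d$ vertices, hence contains a cycle of length $d$, and we are done.

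Suppose then that $\mu<|S|<h$, and put $s=40K|S|\le|X|/2$. We show that $|S\cup N_J(S)|\ge0.4s$, which contradicts $|N_J(S)|\le(K+2)|S|$. We have $|T|\le4K\mu\le s/10$, and a class disjoint from $X\cup T$ is free. So among the first $s$ classes either at least $0.45s$ are free, or at least $0.45s$ meet $X$.

In the first case, ($*$) shows that at least $(0.45-2\eps)s$ of these free classes are seen by $S$ and matched in $\cM_2$. Their partners are distinct vertices of $S\cup N_J(S)$.

In the second case, suppose first that $|S|\ge64t$. Then $S\setminus E$ is matched in $\cM_1\cup\cM_3$ to at least $|S|/4\ge\eps s$ classes. By ($*$), at least $(0.45-\eps)s$ vertices of $X$ see one of them, and all these vertices lie in $S\cup N_J(S)$.

Finally, suppose that $|S|<64t$. Then $\eps s\le1$, so by ($*$) each of the first $s$ classes sees every class. Take $x\in S$ and any other vertex $x'\in X$ in the first $s$ classes. If $x\notin E$, then $xx'$ is an ordinary edge. If $x\in E$, note that $|X\cup T|\le d+O(1)$, so $x$ has at least $\frac12\ln N$ neighbors in $U$. All but at most two of them are common red neighbors of $x$ and $x'$, so again $xx'\in J$. Hence $|S\cup N_J(S)|\ge0.45s$.
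\end{proof}

Now suppose that $G$ is colored with no blue $C_n$ and no red $C_{2d}$. Two disjoint sets of size at least $\gamma N\ge N/t^2$ with no blue edge between them would contradict Lemma~\ref{l:sparse}. So the blue graph is $\gamma N$-joined, and we may take the barrier from Lemma~\ref{l:barrier}. Either $|T|\le2K\mu$, or $\mu\ge N^{0.8}\ge d$ and $|T|\le2K|X|\le4K\mu$. In both cases Lemma~\ref{l:sparse} gives a red $C_{2d}$. This contradiction proves Theorem~\ref{thm:short}.\qed

\section{Final remarks}

For fixed $d$, Lemma~\ref{l:excess} matches the upper bound in \eqref{eq:BL}, so $r^*(C_n,C_{2d})$ has order $n\ln n$. More generally, Theorem~\ref{thm:short} shows that for $d\le n/4$ the relation $r^*(C_n,C_{2d})\sim d(n+d)/2$ holds if $d/\ln^2n\to\infty$ and fails if $d=O(\ln n)$. Our arguments leave two logarithmic gaps and one exceptional family.

\begin{prob}\leavevmode
\begin{enumerate}
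\item[(i)] Does Theorem~\ref{thm:cycles}(i) hold already for $d\ge A\sqrt n$?
\item[(ii)] For $d\to\infty$ and $d\le n^{1/3}$, the difference in Theorem~\ref{thm:short} lies between constant multiples of $n\ln n$ and $n\ln^2n$. What is its order?
\item[(iii)] What is the exact value of $r^*(C_{3d+1},C_{2d})$ for large even $d$?
\end{enumerate}
\end{prob}

The proof of Lemma~\ref{l:lower}(iii) suggests that the last question is a design problem: it calls for the sparsest graphs in which every two neighborhoods together cover half of the vertices.

\end{document}
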